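\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sg}{\widehat{\Sigma}_{g}}
\newcommand{\Sgm}{\widehat{\Sigma}_{g,m}}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Heis}{\mathcal H}
\newcommand{\ol}{\overline}
\newcommand{\si}{\sigma}

\begin{document}

\title{Extension and rigidity for quotients of surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the braids of a disc whose permutations lie in a given subgroup of $S_n$. Among the quotients of this group in which the pure braids commute, we determine those that extend to an orientable surface of positive genus with boundary, and those whose extension is unique. This turns the rigidity theorem of Bellingeri, Godelle and Guaschi into a necessary and sufficient criterion, valid for any number of strings. We also compute the universal extension of the Abelianisation of every mixed braid group, and we prove rigidity results for closed surfaces.
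\end{abstract}

\section{Introduction}

The Burau and Bigelow-Krammer-Lawrence representations of the Artin braid group $B_n$ are built from a homomorphism $p_k$ that maps the $k$-string braid group $B_k(\D_n)$ of the $n$-punctured disc onto a free Abelian group $G_k$. It records the total linking number of the strings with the punctures and, if $k\geq 2$, the number of half-twists of the strings among themselves. To carry the construction over to a surface, one has to extend $p_k$ to the braid group of that surface. This leads to the general problem of deciding which quotients of a disc braid group extend, and in how many ways.

Let $\Sg$ be a compact, connected, orientable surface of genus $g\geq 1$ with connected boundary, and let $\D$ be a disc in its interior. Removing $m\geq 0$ interior points of $\D$ gives surfaces $\D_m\subset\Sgm$. If $G$ is a subgroup of $S_n$ and $X$ is a surface, let $B_G(X)$ be the group of $n$-string braids of $X$ whose permutation lies in $G$, and put $B_G=B_G(\D)$. When $G$ is the stabiliser of the blocks of a partition $\lambda$, this is the \emph{mixed braid group} $B_\lambda(X)$.

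Let $\rho\colon B_G(\D_m)\to Q$ be a surjective homomorphism. An \emph{extension} of $\rho$ is a surjective homomorphism defined on $B_G(\Sgm)$ whose restriction to $B_G(\D_m)$ has the same kernel as $\rho$. We identify two extensions if they differ by an isomorphism of their targets, and we call $\rho$ \emph{rigid} if it has exactly one extension.

An and Ko~\cite{AK} extended $p_k$ to a homomorphism onto a Heisenberg-type group $G_\Sigma$. They proved a uniqueness statement for $k\geq 3$, and observed that their conditions do not determine the quotient if $k\leq 2$. Bellingeri, Godelle and Guaschi~\cite[Theorems~1.1 and~1.2]{BGoG} then showed that if $k,n\geq 3$, the homomorphism $p_k$ and the Abelianisations of $B_n$ and $B_{k,n}$ are rigid. In each case the extension comes from the quotient by the third term $\Gamma_3$ of the lower central series, which for $B_n$ goes back to~\cite{BGeG}. Since then, Darn\'e, Palmer and Souli\'e~\cite{DPS} have described the nilpotent quotients of the mixed braid groups of all surfaces when every block has at least three points. Blanchet, Palmer and Shaukat~\cite{BPS} have treated the Heisenberg quotient for two strings, and~\cite{PS} places the representations of An and Ko in a general framework. To our knowledge, no general criterion for existence or for rigidity has been given.

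Our first aim is to give both criteria for every $G$ and every $\rho$ under which the pure braids commute. Number the strings $1,\dots,n$ and the punctures $n+1,\dots,n+m$, and let $A_{ij}$ denote the standard generators of the pure braid group $P_n(\D_m)$. By an \emph{orbit} we mean an orbit of $\ker\rho$ on $\{1,\dots,n+m\}$, and $\OO$ denotes the set of orbits that consist of strings. We call $O\in\OO$ \emph{tight} if $|O|\geq 3$, or if $|O|=2$ and forgetting all other strings and punctures maps $\ker\rho$ onto $B_2$.

\begin{thm}\label{main}
Let $g,n\geq 1$ and $m\geq 0$, let $G$ be any subgroup of $S_n$, and let $\rho\colon B_G(\D_m)\to Q$ be a surjective homomorphism such that $\rho(P_n(\D_m))$ is Abelian.
\begin{enumerate}[(i)]
\item The homomorphism $\rho$ has an extension if and only if $\rho(A_{ij})$ depends only on the unordered pair of orbits $O,O'$ that contain $i$ and $j$. In this case we write $\alpha_{OO'}=\rho(A_{ij})$.
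\item If $\rho$ has an extension, then it is rigid if and only if every $O\in\OO$ is tight and the group
\[
\operatorname{Rad}=\Bigl\{v\in\Z^{\OO}\ :\ \prod_{O\in\OO}\alpha_{OO'}^{\,v_O}=1 \text{ for all } O'\in\OO\Bigr\}
\]
is zero.
\item Suppose that $\rho$ has an extension. If $\ker\rho$ fixes a string, there are $2^{\aleph_0}$ extensions. If every $O\in\OO$ is tight and $\operatorname{Rad}\neq 0$, there are exactly $\aleph_0$.
\end{enumerate}
\end{thm}

For the Abelianisation, the answer can be read off from the permutation group.

\begin{thm}\label{abel}
Let $g,n\geq 1$, and let $G$ be a subgroup of $S_n$. The Abelianisation of $B_G$ extends to $\Sg$ if and only if, for any two orbits $O,O'$ of $\Gamma_2(G)$, possibly equal, all pairs $\{i,j\}$ with $i\in O$, $j\in O'$ and $i\neq j$ lie in the same $G$-orbit. In this case the extension is unique if $\Gamma_2(G)$ has no fixed point, and there are $2^{\aleph_0}$ extensions otherwise.
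\end{thm}

Thus the hypothesis $k,n\geq 3$ of~\cite{BGoG} says precisely that $\Gamma_2(S_k\times S_n)$ has no fixed point. Rigidity also holds for the alternating groups of degree at least four, for the Mathieu groups, and for $S_k\wr S_2$ with $k\geq 2$. For the dihedral group acting on five points there is no extension at all.

Our second aim is to find what replaces the quotient by $\Gamma_3$ when a mixed braid group has small blocks. If $I$ is a union of blocks, let $f_I\colon B_\lambda(\Sg)\to B_{|I|}(\Sg)$ forget the strings outside $I$.

\begin{thm}\label{mixed}
Let $g\geq 1$, and let $\lambda$ be any partition.
\begin{enumerate}[(i)]
\item We have $B_\lambda\cap\Gamma_3(B_\lambda(\Sg))=\Gamma_2(B_\lambda)$.
\item The normal closure of $\Gamma_2(B_\lambda)$ in $B_\lambda(\Sg)$ is $\Gamma_3(B_\lambda(\Sg))\cap\bigcap_I\ker f_I$, where $I$ runs over the unions of blocks that have one or two points.
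\item For $n\geq 2$, the normal closure of $\Gamma_2(P_n)$ in $P_n(\Sg)$ consists of the pure braids all of whose two-string sub-braids are trivial.
\end{enumerate}
\end{thm}

Part~(iii) is a second-order version of Goldberg's theorem~\cite{G}, which describes the normal closure of $P_n$ by one-string sub-braids. We also extend the description of $G_\Sigma$ in~\cite[Theorem~1.1]{BGoG} to all $k\geq 2$ and $n\geq 1$ (Proposition~\ref{anko}).

On the closed surface $\Sigma_g$, the Abelianisation of $B_n$ does not extend if $n\geq 3$~\cite[Proposition~4.5]{BGoG}. Nevertheless there is a rigidity theorem. Extensions to $\Sigma_g$ are defined as above, with $m=0$.

\begin{thm}\label{closed}
Let $g\geq 1$, and let $\rho\colon B_G\to Q$ be a surjective homomorphism such that $\rho(P_n)$ is Abelian and every two-point orbit is tight.
\begin{enumerate}[(i)]
\item The homomorphism $\rho$ extends to $\Sigma_g$ if and only if it extends to $\Sg$ and
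\[
c_O:=\alpha_{OO}^{\,g-1}\prod_{O'\in\OO}\alpha_{OO'}^{\,|O'|}=1\quad\text{for every orbit $O$ with $|O|\geq 2$.}
\]
\item If $\rho$ extends to $\Sigma_g$, it is rigid on $\Sigma_g$ if and only if it is rigid on $\Sg$.
\end{enumerate}
\end{thm}

It follows that the Abelianisation of $B_G$ extends to $\Sigma_g$ exactly when $G$ is Abelian. It also follows that for $k,n\geq 3$, the quotient $B_{k,n}(\Sigma_g)/\Gamma_3$ is determined by its restriction to $B_{k,n}$ exactly when $g\geq 2$ (Corollary~\ref{closedcor}).

One might hope that Theorem~\ref{main} lists all rigid quotients. This is false: we construct metabelian quotients of $B_3$, non-Abelian on $P_3$, that are rigid in genus one and do not extend in higher genus (Proposition~\ref{exotic}). We do not classify the rigid quotients that are non-Abelian on the pure braid group. On closed surfaces we do not treat two-point orbits that are not tight, a case that never arises for the Abelianisation.

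The paper is arranged in the following way. Section~\ref{prelim} collects the geometric facts that we need. Theorem~\ref{main} is proved in Section~\ref{boundary}, Theorems~\ref{abel} and~\ref{mixed} in Section~\ref{sec:abel}, and Theorem~\ref{closed} in Section~\ref{sec:closed}. Section~\ref{sec:exotic} is devoted to the quotients of $B_3$.

\section{Preliminaries on configuration spaces}\label{prelim}

If $\FF_n(X)$ is the space of $n$-tuples of distinct points of $X$, then $P_n(X)=\pi_1(\FF_n(X))$ and $B_G(X)=\pi_1(\FF_n(X)/G)$. Paths are composed from left to right, and $[y,z]=yzy^{-1}z^{-1}$. We abbreviate
\[
\BB=B_G(\Sgm),\quad \PP=P_n(\Sgm),\quad B=B_G(\D_m),\quad P=P_n(\D_m).
\]
The group $B$ embeds in $\BB$~\cite{PR}, and we have $\BB=\PP B$ and $\PP\cap B=P$.

Place points $x_1,\dots,x_{n+m}$ in this order on a circle inside $\D$. The first $n$ are the base points and the others are the punctures. If $i\neq j$ and $\min(i,j)\leq n$, then $A_{ij}=A_{ji}$ is the positive full twist about the chord from $x_i$ to $x_j$. These elements form a basis of $P/\Gamma_2(P)$, the coordinates being the linking numbers. For $\beta\in B$, we have $\beta A_{ij}\beta^{-1}\equiv A_{\beta(i)\beta(j)}$ modulo $\Gamma_2(P)$. Let $T_{ij}$ and $K$ be the normal closures in $\PP$ of $A_{ij}$ and of $P$ respectively.

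Put $\pi=\pi_1(\Sg)$ and $H=H_1(\Sg)$, identifying base points in $\D$ by paths in $\D$. For $i\leq n$, let $\theta_i\colon\PP\to\pi$ give the class of the $i$th string. Then $\theta_{\beta(i)}(\beta w\beta^{-1})=\theta_i(w)$ for $\beta\in B$ and $w\in\PP$. Let $F_i$ be the kernel of the map that forgets the $i$th string of a pure braid. By~\cite{FN}, it is the fundamental group, based at $x_i$, of $\Sg$ with the other marked points removed. It is free on the $A_{ij}$, $j\neq i$, and $2g$ further loops. We have $\beta F_i\beta^{-1}=F_{\beta(i)}$ for $\beta\in\BB$.

\begin{lem}\label{geom}
Let $i\leq n$.
\begin{enumerate}[(i)]
\item Every $\PP$-conjugate of $A_{ij}$ is an $F_i$-conjugate of $A_{ij}$.
\item Let $\D'\subset\D$ be a disc that does not contain $x_i$. Then $F_i$ is generated by $F_i\cap P$ and by loops that avoid $\D'$. These loops commute with every braid supported in $\D'$.
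\item \textup{(Goldberg~\cite{G})} The map $(\theta_1,\dots,\theta_n)\colon\PP\to\pi^n$ is onto, and its kernel is $K$.
\item Let $j\leq n$, $j\neq i$, $y\in F_i$ and $z\in F_j$. Then $[y,z]$ is a product of $\PP$-conjugates of $A_{ij}^{\pm1}$ with exponent sum $-y\cdot z$, where $y\cdot z$ is the algebraic intersection number in $\Sg$. In particular $A_{ij}\in\Gamma_2(\PP)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $A_{ij}\in F_i$ is a simple loop around $x_j$. Conjugation by a pure braid acts on $F_i$ as an orientation-preserving homeomorphism that fixes the marked points, so it preserves the conjugacy class of this loop.

(ii) The $2g$ further generators can be routed around $\D'$, and braids with disjoint supports commute.

(iii) The space $\FF_n(\Sgm)$ is obtained from $(\Sg)^n$ by removing connected submanifolds of codimension two, whose meridians are the $A_{ij}$.

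(iv) Make $y$ and $z$ transverse, and map the unit square to $(\Sg)^n$ by placing the $i$th point at $y(s)$ and the $j$th at $z(t)$. The boundary of the square is $[y,z]$. The square leaves $\FF_n(\Sgm)$ only where $y(s)=z(t)$, and each such point contributes a conjugate of $A_{ij}^{\pm1}$. The exponent is the local degree of $(s,t)\mapsto y(s)-z(t)$, which is the opposite of the intersection sign. For the last statement take $y\cdot z=1$.
\end{proof}

Let $\Heis$ be the Heisenberg group. It is generated by $u,a_1,b_1,\dots,a_g,b_g$, and the relations say that all generators commute, except that $[a_r,b_r]=u^2$. The central element $u$ has infinite order. For each $q\geq 2$ there is a homomorphism $B_q(\Sg)\to\Heis$ that sends every Artin generator $\si_i$ to $u$, and that reduces modulo $u$ to the total homology class $B_q(\Sg)\to H$. See~\cite[Proposition~3.13]{BGoG} for $q\geq 3$ and~\cite[Section~1]{BPS} for $q\geq 2$.

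Regard the punctures as stationary strings, and let $I\subset\{1,\dots,n+m\}$ with $|I|\geq 2$. Forgetting the strings outside $I$ and applying this homomorphism gives a map $\phi_I$ to $\Heis$, defined on the braids that preserve $I$. Disc braids have central image. Hence $\phi_I$ does not depend on how the remaining base points are moved to standard position in $\D$, and
\begin{equation}\label{equiv}
\phi_{\beta(I)}(\beta w\beta^{-1})=\phi_I(w)\qquad(\beta\in B,\ w\in\PP).
\end{equation}
If $w\in P$, then $\phi_I(w)=u^{2\ell}$, where $\ell$ is the sum of the linking numbers of $w$ over the pairs contained in $I$.

\section{Extensions to surfaces with boundary}\label{boundary}

Throughout this section, $\rho$ is as in Theorem~\ref{main} and $M=\ker\rho$. Since $M$ is normal in $B$, the group $B$ permutes the orbits, and the normal closure of $M$ in $\BB$ is $N=M[M,\PP]$. Put $U=\BB/N$, and denote images in $U$ by a bar.

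We identify an extension with its kernel, which is a normal subgroup of $\BB$ that meets $B$ in $M$. Any such subgroup contains $N$. So $\rho$ extends if and only if $N\cap B=M$. In that case $Q$ is a subgroup of $U$, the \emph{universal extension}, and the extensions correspond to the normal subgroups of $U$ that meet $Q$ trivially.

\subsection{Relations in $U$}

The group $\ol P$ is Abelian. For $\mu\in M$ we have $\ol A_{ij}=\ol A_{\mu(i)\mu(j)}$ and $\ol F_i=\ol F_{\mu(i)}$. The next lemma is a disjoint support argument of the kind used in~\cite{DPS}.

\begin{lem}\label{central}
Let $i\leq n$.
\begin{enumerate}[(i)]
\item If $i\notin\{j,k\}$, then $\ol T_{jk}$ commutes with $\ol F_i$.
\item If $\ol A_{ij}$ commutes with $\ol F_i$, then it is central in $\ol\PP$.
\item If the orbit of $i$ is not contained in $\{i,j\}$, or if it is tight, then $\ol A_{ij}$ is central in $\ol\PP$.
\end{enumerate}
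\end{lem}

\begin{proof}
(i) The braid $A_{jk}$ is supported in a disc that avoids $x_i$, and $\ol P$ is Abelian. So $\ol A_{jk}$ commutes with $\ol F_i$ by Lemma~\ref{geom}(ii). As $\ol F_i$ is normal in $\ol\PP$, so do the conjugates of $\ol A_{jk}$.

(ii) This follows from Lemma~\ref{geom}(i).

(iii) If the orbit of $i$ contains some $k\notin\{i,j\}$, then $\ol F_i=\ol F_k$, and we apply (i) and (ii). The remaining case is that of a tight orbit $\{i,j\}$. Choose $\mu\in M$ whose sub-braid on the strings $i$ and $j$ is the full twist. Let $\D'\subset\D$ be a disc that contains all the marked points except $x_i$ and $x_j$. We may write $\mu=w\nu$, where $\nu$ is supported in $\D'$ and $w\in P$, and the strings $i$ and $j$ of $w$ have linking number one. So
\[
\ol A_{ij}^{\,-1}=z\,\ol\nu,
\]
where $z$ is a product of elements $\ol A_{kl}^{\,\pm1}$ with $\{k,l\}\neq\{i,j\}$. Each of these commutes with $\ol F_i$: by (i) if $i\notin\{k,l\}$, and by the case already treated otherwise. Hence $\ol A_{ij}$ commutes with the images of the loops of $F_i$ that avoid $\D'$. It also commutes with $\ol P$, so with $\ol F_i$, and (ii) applies.
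\end{proof}

Let $\OO_1\subset\OO$ be the set of one-point orbits, which we call \emph{fixed strings}. Define $h\colon\PP\to\pi^{\OO_1}\times H^{\OO\setminus\OO_1}$ by taking $\theta_i$ on each fixed string and the total homology class on each other orbit.

\begin{lem}\label{quot}
The map $h$ induces an isomorphism $\ol\PP/\ol K\cong\pi^{\OO_1}\times H^{\OO\setminus\OO_1}$.
\end{lem}

\begin{proof}
The map $h$ is onto, kills $K$, and is invariant under conjugation by $M$. So it kills $N\cap\PP=(M\cap P)[M,\PP]$. Conversely, by Lemma~\ref{geom}(iii), $\ol\PP/\ol K$ is a quotient of $\pi^n$ in which the factors indexed by the same orbit are identified. Distinct factors commute, so a factor that is identified with another one becomes Abelian.
\end{proof}

\subsection{Existence}

\begin{prop}\label{necessary}
The element $\ol A_{ij}$ depends only on the unordered pair of orbits that contain $i$ and $j$.
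\end{prop}

\begin{proof}
Two pairs of the same type are connected by moves that replace one entry by another point of its orbit. So it suffices to show that $\ol A_{ij}=\ol A_{kj}$ when $k=\mu(i)\neq i$ for some $\mu\in M$, and $j\notin\{i,k\}$. If $j$ is a puncture, conjugate by $\mu$. Otherwise choose $y\in F_i$ and $z\in F_j$ with $y\cdot z=-1$. The loop $y'=\mu y\mu^{-1}\in F_k$ has the same homology class as $y$, and the same image in $U$. By Lemma~\ref{central}(iii), $\ol A_{ij}$ and $\ol A_{kj}$ are central in $\ol\PP$. Lemma~\ref{geom}(iv) now gives $\ol A_{ij}=[\ol y,\ol z]=[\ol y{}',\ol z]=\ol A_{kj}$.
\end{proof}

Let $J$ be a normal subgroup of $\pi$ contained in $\Gamma_3(\pi)$. Let $R_J$ be the group of $w\in\PP$ such that
\begin{enumerate}[(a)]
\item $\phi_I(w)=1$ for every union of orbits $I$ with $|I|\geq 2$, and
\item $\theta_i(w)\in J$ for every fixed string $i$.
\end{enumerate}
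Put $R=R_{\Gamma_3(\pi)}$. By~(\ref{equiv}), $R_J$ is normal in $\BB$, and
\begin{equation}\label{commute}
[\beta,\PP]\subset R_J\quad\text{whenever $\beta\in B$ preserves every orbit.}
\end{equation}
Since $\Heis$ has class two, we also have $\Gamma_3(\PP)\subset R$.

\begin{prop}\label{sufficient}
If $\rho$ satisfies the condition of Theorem~\ref{main}(i), then each $MR_J$ is an extension of $\rho$.
\end{prop}

\begin{proof}
By~(\ref{commute}), $MR_J=NR_J$, so this subgroup is normal in $\BB$. Its intersection with $B$ is $M(R_J\cap P)$. Let $w\in R_J\cap P$, and let $\ell_{OO'}$ be the sum of its linking numbers over the pairs of type $\{O,O'\}$. Condition~(a) for $I=O$, and then for $I=O\cup O'$, shows that every $\ell_{OO'}$ vanishes. Hence $\rho(w)=\prod\alpha_{OO'}^{\,\ell_{OO'}}=1$.
\end{proof}

\subsection{Uniqueness}

We now suppose that $\rho$ extends, so that $Q\subset U$ and $\ol\PP\cap Q=\ol P$. The first part of the next proof follows the commutator argument of~\cite[Lemma~3.10]{BGoG}.

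\begin{prop}\label{tight}
Suppose that every $O\in\OO$ is tight. Then $N=MR$, and $\ol\PP$ is a central extension of $H^\OO$ by $\ol P$. If $\operatorname{Rad}=0$ then $\rho$ is rigid. Otherwise it has exactly $\aleph_0$ extensions.
\end{prop}

\begin{proof}
By Lemma~\ref{central}(iii), $\ol P$ is central in $\ol\PP$. So $\ol K=\ol P$, and $\ol\PP/\ol P\cong H^\OO$ by Lemma~\ref{quot}. Condition~(a) gives $h(R)=1$, so $\ol R\subset\ol P$. But $\ol R\cap Q=1$ by Proposition~\ref{sufficient}. Hence $\ol R=1$ and $N=MR$.

By Lemma~\ref{geom}(iv), the commutator of lifts of $\xi,\eta\in H^\OO$ is
\[
\prod_{O,O'\in\OO}\alpha_{OO'}^{\,-\xi_O\cdot\eta_{O'}}.
\]
Here, for the terms with $O=O'$, we represent $\xi_O$ and $\eta_O$ on two different strings of $O$. The intersection form is unimodular, so the centre $Z$ of $\ol\PP$ is the preimage of $H\otimes\operatorname{Rad}$.

Suppose that $\operatorname{Rad}=0$, so that $Z=\ol P$. Let $L$ be a normal subgroup of $U$ with $L\cap Q=1$. Then $[L\cap\ol\PP,\ol\PP]\subset L\cap\ol P=1$, so $L\cap\ol\PP\subset Z=\ol P$, and thus $L\cap\ol\PP=1$. Therefore $L$ centralises $\ol\PP$. Write an element of $L$ as $\ol w\ol\beta$, where $w\in\PP$ and $\beta\in B$. It acts on $H^\OO$ by permuting the factors as $\beta$ permutes $\OO$, so $\beta$ preserves every orbit. By~(\ref{commute}), $\ol\beta$ centralises $\ol\PP$. Hence $\ol w\in Z=\ol P$, and $\ol w\ol\beta\in L\cap Q=1$. So $L=1$, and $\rho$ is rigid.

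Suppose that $\operatorname{Rad}\neq 0$. Then $Z$ is a finitely generated Abelian group and $Z/\ol P$ is infinite. The group $U$ acts on $Z$ through the finite group $U/\ol\PP$, and preserves $\ol P$. By Maschke's theorem, $Z$ contains a non-trivial $U$-invariant free Abelian subgroup $L$ with $L\cap\ol P=1$. The subgroups of $e$th powers in $L$, for $e\geq 1$, give infinitely many extensions. There are only countably many, since $U$ is finitely generated and virtually nilpotent.
\end{proof}

\begin{prop}\label{fixed}
If there is a fixed string, then $\rho$ has $2^{\aleph_0}$ extensions.
\end{prop}

\begin{proof}
Let $i$ be a fixed string. The group $R_J$ contains every $y\in\Gamma_3(F_i)$ with $\theta_i(y)\in J$. So $\theta_i(MR_J\cap\PP)=J$, and the extensions $MR_J$ are pairwise distinct. It remains to count the subgroups $J$. There are $2^{\aleph_0}$ two-generator groups~\cite{N}, so the free group $\pi$ has $2^{\aleph_0}$ normal subgroups $J_0$. The map $J_0\mapsto J_0\cap\Gamma_3(\pi)$ has countable fibres, because $J_0/(J_0\cap\Gamma_3(\pi))$ is finitely generated. So there are $2^{\aleph_0}$ choices of $J$. Finally, the countable group $\BB$ has at most $2^{\aleph_0}$ subgroups.
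\end{proof}

\begin{prop}\label{slack}
If some two-point orbit is not tight, then $\rho$ is not rigid.
\end{prop}

\begin{proof}
Let $\{i,j\}$ be such an orbit. Forgetting the other strings and the punctures maps $M$ onto $\langle\si^d\rangle\subset B_2=\langle\si\rangle$, where $d\geq 3$ is odd. It maps $N$ into the normal closure of $\si^d$ in $B_2(\Sg)$, and $\PP$ onto $P_2(\Sg)$. By~(\ref{commute}), $[A_{ij},\PP]\subset R$. To prove that the extensions $N$ and $MR$ differ, it therefore suffices to find an action of $B_2(\Sg)$ in which $\si^d$ is trivial and $\si^2$ does not commute with $P_2(\Sg)$.

The group $B_2(\Sg)$ acts on the free fundamental group of the twice-punctured surface, based on the boundary. Choose loops $z_1,z_2$ around the two points, following disjoint arcs, so that $\si$ sends $(z_1,z_2)$ to $(z_1z_2z_1^{-1},z_1)$ and fixes $2g$ complementary free generators. Then $B_2(\Sg)$ permutes the homomorphisms $\chi$ to the dihedral group of order $2d$ that send $z_1$ and $z_2$ to reflections. If the reflections are labelled by $\Z/d\Z$, then $\si$ acts on the labels by
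\[
(k,l)\longmapsto(k,l)+(k-l)(1,1).
\]
So $\si^d$ acts trivially, and $\si^2$ fixes $\chi$ if and only if $\chi(z_1)=\chi(z_2)$.

Push the first point along a non-separating simple loop that meets the two arcs only at that point. This fixes $z_2$ and sends $z_1$ to $wz_1w^{-1}$, where $w,z_1,z_2$ are part of a free basis. Choose $\chi$ such that $\chi(z_1)=\chi(z_2)$ and $\chi(w)$ is a rotation of order $d$. Then $\si^2$ fixes $\chi$, but does not fix its image under the push.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\rho$ extends, the equalities of Proposition~\ref{necessary} hold in $Q$. Together with Proposition~\ref{sufficient}, this proves~(i). An orbit in $\OO$ that is not tight has one or two points, so~(ii) and~(iii) follow from Propositions~\ref{tight}, \ref{fixed} and~\ref{slack}.
\end{proof}

\section{Abelianisations and mixed braid groups}\label{sec:abel}

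\subsection{Rigidity of the Abelianisation}

\begin{proof}[Proof of Theorem~\ref{abel}]
Here $m=0$ and $M=\Gamma_2(B_G)$, so the orbits are those of $\Gamma_2(G)$. For each $G$-orbit of pairs, the sum of the winding numbers of the pairs in that orbit defines a homomorphism $B_G\to\frac12\Z$. It follows that $\rho(P_n)$ is free Abelian, with one basis element $\rho(A_{ij})$ for each $G$-orbit of pairs. The existence criterion is therefore Theorem~\ref{main}(i).

Every two-point orbit $\{i,j\}$ is tight. Indeed, if $G$ preserved it, then $\Gamma_2(G)$ would fix $i$ and $j$. So some $\beta\in B_G$ moves it, and the strings $i$ and $j$ have linking number one in the pure braid $[A_{ij},\beta]\in M$.

Suppose that $\rho$ extends. If $\Gamma_2(G)$ has a fixed point, apply Theorem~\ref{main}(iii). Otherwise every orbit is tight. Since $G$ permutes the orbits, the basis element $\alpha_{O'O'}$ differs from $\alpha_{OO'}$ for all $O\neq O'$. So the equation indexed by $O'$ in the definition of $\operatorname{Rad}$ forces $v_{O'}=0$, and $\rho$ is rigid.
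\end{proof}

We obtain the exact range of each rigidity statement of~\cite{BGoG}. Recall that $B_{k,n}/\Gamma_2(B_{k,n})$ is free Abelian on $\si$ (if $k\geq 2$), $\widetilde\si$ (if $n\geq 2$) and $\zeta$. These are the half-twists in the two blocks and the full twist between them. Part~(iii) below concerns~\cite[Proposition~4.6]{BGoG}, where $k,n\geq 3$.

\begin{cor}\label{range}
Let $g,k,n\geq 1$. Each of the following homomorphisms extends.
\begin{enumerate}[(i)]
\item The Abelianisation of $B_\lambda$. It is rigid if and only if every block of $\lambda$ has at least three points.
\item The homomorphism $p_k\colon B_k(\D_n)\to G_k$. It is rigid if and only if $k\geq 3$.
\item The Abelianisation of $B_{k,n}$ followed by the quotient by $\widetilde\si$, if present. It is rigid if and only if $k\geq 3$ and $n\geq 2$.
\end{enumerate}
In every non-rigid case there are $2^{\aleph_0}$ extensions.
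\end{cor}

\begin{proof}
Part~(i) is a special case of Theorem~\ref{abel}. In~(ii) and~(iii) the condition of Theorem~\ref{main}(i) clearly holds, and there is a fixed string outside the stated ranges. Within them, the orbits in $\OO$ are the blocks of strings, and they are tight. In~(iii) with $n=2$, this is because the kernel contains the half-twist of the second block. The matrices $(\alpha_{OO'})$ are $(\si^2)$ and $\left(\begin{smallmatrix}\si^2&\zeta\\ \zeta&1\end{smallmatrix}\right)$ respectively, so $\operatorname{Rad}=0$.
\end{proof}

\subsection{The universal extension}

\begin{proof}[Proof of Theorem~\ref{mixed}]
We use the notation of Section~\ref{boundary}, with $m=0$, $B=B_\lambda$ and $M=\Gamma_2(B)$. The orbits are the blocks with at least three points, together with the individual points of the other blocks.

(i) The group $B$ is generated by the $A_{ij}$ and by the $\si_i$ that it contains. The $A_{ij}$ are central modulo $\Gamma_3(\BB)$ by Lemma~\ref{geom}(iv). Two of the $\si_i$ either commute or satisfy the braid relation, and in a group of class two the braid relation forces equality. So $M\subset\Gamma_3(\BB)$.

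Conversely, let $\beta\in B\cap\Gamma_3(\BB)$. Its permutation lies in $\Gamma_2(G)$, so after multiplying by an element of $M$ we may suppose that $\beta$ is pure. It is killed by $\phi_I$ for every union of blocks $I$ with $|I|\geq 2$. Hence its total linking numbers within each block and between any two blocks vanish. Since $\rho(A_{ij})$ depends only on the blocks of $i$ and $j$, we have $\beta\in M$.

(ii) If $|I|\leq 2$ then $f_I(B)$ is Abelian, so $f_I$ factors through $U$. With~(i), this shows that $N$ lies in the stated intersection. For the converse, call a pair $\{i,j\}$ \emph{special} if it is a union of blocks. We need two facts.

\emph{If $\{i,j\}$ is not special, then $\ol A_{ij}$ is central in $\ol\PP$.} After exchanging $i$ and $j$ if necessary, the block of $i$ contains some $k\notin\{i,j\}$. Then $\ol A_{ij}=\ol A_{kj}$, and Lemma~\ref{central}(i) and~(ii) apply.

\emph{If $I=\{i,j\}$ is special, then $f_I$ is injective on $\ol T_{ij}$.} Write $F_i=F'*\langle A_{ik}:k\neq i,j\rangle$, where $F'$ is generated by $A_{ij}$ and the $2g$ further loops. Then $f_I$ is injective on $F'$. For $k\neq i,j$, the element $\ol A_{ik}\in\ol F_k$ centralises $\ol T_{ij}$ by Lemma~\ref{central}(i). By Lemma~\ref{geom}(i), $\ol T_{ij}$ is therefore generated by the $\ol F{}'$-conjugates of $\ol A_{ij}$. So it lies in $\ol F{}'$, and the fact follows.

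Now let $w$ belong to the stated intersection. As in~(i), we may suppose that $w$ is pure. Its fixed strings are null-homotopic, because it is killed by the $f_I$. Its total homology class on each block is zero, because $w\in\Gamma_2(\BB)$. By Lemma~\ref{quot}, $\ol w\in\ol K$. Since $K$ is the product of the normal subgroups $T_{ij}$, the first fact gives
\[
\ol w=\ol z\prod_{I\text{ special}}t_I,
\]
where $t_I\in\ol T_I$ and $z$ is a product of elements $A_{ij}^{\pm1}$ for non-special pairs. Applying $f_I$ gives $f_I(t_I)=1$, so $t_I=1$ by the second fact. Hence $z\in wN\subset\Gamma_3(\BB)$. By~(i), $z\in M$, and so $w\in N$.

(iii) In this case every pair is special, so $z=1$ in the above argument. The hypothesis $w\in\Gamma_3(\BB)$ is then not needed.
\end{proof}

\subsection{The group $G_k(\Sg)$}

Following~\cite{BGoG}, let $G_k(\Sg)$ be the kernel of
\[
B_{k,n}(\Sg)/\Gamma_3(B_{k,n}(\Sg))\longrightarrow B_n(\Sg)/\Gamma_3(B_n(\Sg)).
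\]
Equivalently, it is the image of $B_k(\widehat\Sigma_{g,n})$ in the first group, and we write $\Phi_k$ for the resulting surjection. We use the presentation of $B_k(\widehat\Sigma_{g,n})$ in~\cite[Proposition~3.1]{BGoG}, due to Bellingeri~\cite{B}. Its generators are the $\si_i$, the handle loops $a_r,b_r$ of the first string, and the loops $\zeta_j$ of that string around the punctures. If $k\geq 2$, its relations include
\begin{align}
&c\si_i=\si_ic\quad(i\geq 2), &&c\si_1c\si_1=\si_1c\si_1c,\label{rel1}\\
&a_r\si_1b_r=\si_1b_r\si_1a_r\si_1, &&[\si_1^{-1}c\si_1,c']=1,\label{rel2}
\end{align}
for $c\in\{a_r,b_r\}$ and $c'\in\{a_{r'},b_{r'}\}$ with $r<r'$. When there are no punctures, these relations and the Artin relations form a presentation.

The group of An and Ko is $G_\Sigma=\Heis\times\langle\zeta\rangle$, where $\zeta$ has infinite order. Their homomorphism $\Phi_\Sigma$ sends $\si_i,\zeta_j,a_r,b_r$ to $u,\zeta,a_r,b_r$ respectively. Theorem~1.1 of~\cite{BGoG} is the case $k,n\geq 3$ of the next result. That $\Gamma_3$ is too small for two strings was noted in~\cite{BPS} for the unpunctured surface.

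\begin{prop}\label{anko}
Let $k\geq 2$ and $g,n\geq 1$. Then $\Phi_\Sigma$ factors as $\Phi_k$ followed by a surjection $G_k(\Sg)\to G_\Sigma$. This surjection is an isomorphism if $k\geq 3$. If $k=2$, its kernel is central and isomorphic to $(\Z/2\Z)^{2g}$.
\end{prop}

\begin{proof}
Modulo $\Gamma_3(B_{k,n}(\Sg))$, the $\zeta_j$ are central by Lemma~\ref{geom}(iv). They are conjugate, so they have a common image $\zeta$. The $\si_i$ have a common image $\si$, and $\si^2$ is central. Hence the commutators $[\si,a_r]$ and $[\si,b_r]$ generate a central elementary Abelian $2$-group $C$ of rank at most $2g$.

Modulo $C$, the relations~(\ref{rel2}) become those of $\Heis$. So there is a surjection $G_\Sigma\to G_k(\Sg)/C$. The maps $\phi_{\{1,\dots,k\}}$ and $\phi_{\{1,\dots,k+n\}}$ factor through its target. The first is injective on $\Heis$ and kills $\zeta$, and the second sends $\zeta$ to an element of infinite order. So $G_\Sigma\cong G_k(\Sg)/C$.

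If $k\geq 3$, then $C=1$ by~(\ref{rel1}). If $k=2$, the classes modulo $2$ of the first two strings define a homomorphism from $B_{2,n}(\Sg)$ to the group $(H/2H)\wr S_2$, which has class two. It maps $C$ onto the diagonal copy of $H/2H$, so $C$ has rank $2g$.
\end{proof}

\section{Closed surfaces}\label{sec:closed}

Let $m=0$, and obtain $\Sigma_g$ by capping the boundary of $\Sg$. The map $\BB\to B_G(\Sigma_g)$ is onto. Its kernel is normally generated by $\partial_1,\dots,\partial_n$, where $\partial_i\in F_i$ is a positive loop around the cap. So the extensions of $\rho$ to $\Sigma_g$ are the extensions to $\Sg$ that contain every $\partial_i$. Cutting $\Sigma_g$ open into a $4g$-gon shows that we may take
\begin{equation}\label{bdry}
\partial_i=\prod_{r=1}^g[y_r,z_r]\prod_{j\neq i}\widetilde A_{ij}^{\,-1}.
\end{equation}
Here $\widetilde A_{ij}$ is a conjugate of $A_{ij}$, the loops $y_r,z_r\in F_i$ satisfy $y_r\cdot z_r=1$, and their images form a free basis of $\pi$.

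\begin{proof}[Proof of Theorem~\ref{closed}]
We may suppose that $\rho$ extends to $\Sg$. Let $i$ belong to an orbit $O$ with $|O|\geq 2$, and choose $\mu\in M$ with $\mu(i)\neq i$. As $O$ is tight, every $\ol A_{ij}$ is central in $\ol\PP$. By Lemma~\ref{geom}(iv),
\[
[\ol y_r,\ol z_r]=[\ol y_r,\ol{\mu z_r\mu^{-1}}]=\alpha_{OO}^{-1}.
\]
So~(\ref{bdry}) gives
\begin{equation}\label{bdryU}
\ol\partial_i=c_O^{-1}.
\end{equation}

(i) By~(\ref{bdryU}), the conditions $c_O=1$ are necessary. Suppose that they hold, so that $\partial_i\in N$ unless $i$ is a fixed string. Each $\partial_i$ lies in $\Gamma_2(\PP)$, and so is central in $\PP/R$. Moreover $B$ permutes the $\PP$-conjugacy classes of the $\partial_i$. Hence $N'=MR\langle\partial_1,\dots,\partial_n\rangle$ is normal in $\BB$.

An element of $N'\cap B$ has the form $\mu w\prod\partial_i^{e_i}$, where $\mu\in M$, $w\in R$, and $i$ runs over the fixed strings. Then $w\prod\partial_i^{e_i}\in P$, so $\theta_i(\partial_i)^{e_i}\in\Gamma_3(\pi)$. But $\theta_i(\partial_i)$ has infinite order modulo $\Gamma_3(\pi)$, so every $e_i$ is zero. Thus $N'\cap B=MR\cap B=M$, and $N'$ is an extension to $\Sigma_g$.

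(ii) If there is no fixed string, every $\partial_i$ lies in $N$, and $\rho$ has the same extensions on both surfaces. Suppose that $i$ is a fixed string. Then $\rho$ is not rigid on $\Sg$, and we must find two extensions to $\Sigma_g$. One is the image $N_0$ of $N$ in $B_G(\Sigma_g)$. The $i$th string of every element of $N_0$ is null-homotopic.

If $g\geq 2$, the image of $N'$ is another extension. Indeed it contains the image of $\Gamma_3(F_i)$, and $\Gamma_3(\pi_1(\Sigma_g))\neq 1$. If $g=1$, the translations of the torus give a central subgroup $C\cong\Z^2$ of $B_G(\Sigma_1)$. The total homology class is injective on $C$ and vanishes on $N_0B_G$. So $N_0C$ is another extension.
\end{proof}

For the Abelianisation of $B_n$ with $n\geq 3$, equation~(\ref{bdryU}) recovers the relation $\si^{2(n+g-1)}=1$ of~\cite{BGeG}.

\begin{cor}\label{closedcor}
Let $g\geq 1$.
\begin{enumerate}[(i)]
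\item The Abelianisation of $B_G$ extends to $\Sigma_g$ if and only if $G$ is Abelian.
\item Let $\lambda$ have $l$ blocks, each with at least three points. The projection of $B_\lambda(\Sigma_g)$ onto $B_\lambda(\Sigma_g)/\Gamma_3(B_\lambda(\Sigma_g))$ is the only extension of its restriction to $B_\lambda$ if and only if $g\geq 2$ and $l\geq 2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We saw in the proof of Theorem~\ref{abel} that two-point orbits are tight. If $G$ is Abelian, every string is fixed, and the conditions of Theorem~\ref{closed}(i) are empty. Otherwise some orbit $O$ has at least two points. If $\rho$ extends to $\Sg$, then $c_O$ is a non-empty product of basis elements of $\rho(P_n)$, so $c_O\neq 1$.

(ii) By Theorem~\ref{mixed}, $B_\lambda(\Sg)/\Gamma_3$ is the universal extension of the Abelianisation. By~(\ref{bdryU}), the restriction $\rho$ in question is therefore the Abelianisation followed by the quotient by the $c_O$. Its orbits are the blocks, so it is rigid if and only if $\operatorname{Rad}=0$. If $l=1$, then $\alpha_{OO}$ has finite order. If $g=1$, the vector $(|O|)_{O\in\OO}$ lies in $\operatorname{Rad}$. In both cases $\operatorname{Rad}\neq 0$.

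Let $g,l\geq 2$. The $\alpha_{OO'}$ with $O\neq O'$ form a basis of $\rho(P_n)\otimes\mathbb Q$, and in additive notation
\[
(|O'|+g-1)\,\alpha_{O'O'}=-\sum_{O\neq O'}|O|\,\alpha_{OO'}.
\]
So any $v\in\operatorname{Rad}$ satisfies $(|O'|+g-1)v_O=|O|v_{O'}$ for all $O\neq O'$. Combining this with the equation obtained by exchanging $O$ and $O'$ gives $v=0$.
\end{proof}

\section{Metabelian quotients of $B_3$}\label{sec:exotic}

The criteria of Theorem~\ref{main} do not involve the genus. We conclude by showing that this independence fails when $\rho(P_n)$ is non-Abelian, and that new rigid quotients appear. The example was suggested by the classical relation, going back to Zariski~\cite{Z}, between three-string braids on the torus and the nine-cuspidal sextic. The proof does not use that relation.

Let $p\equiv 1\pmod 3$ be a prime, and choose $t\in\Z/p\Z$ with $t^2-t+1=0$. Then $t^3=-1$ and $t\neq\pm1$. Let
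\[
Q=\langle v,s\mid v^p=1,\ svs^{-1}=v^t\rangle\cong(\Z/p\Z)\rtimes\Z.
\]
There is a surjection $\rho\colon B_3\to Q$ given by $\rho(\si_1)=vs$ and $\rho(\si_2)=s$. The elements $\rho(\si_1^2)=v^{1+t}s^2$ and $\rho(\si_2^2)=s^2$ do not commute.

\begin{prop}\label{exotic}
If $g=1$, then $\rho$ is rigid, and its extension has target $(\Z/p\Z)^3\rtimes\Heis$. If $g\geq 2$, then $\rho$ has no extension.
\end{prop}

\begin{proof}
Let $U$ be the quotient of $B_3(\Sg)$ by the normal closure of $\ker\rho$, and keep the names $v,s,a_r,b_r$ for the images in $U$. The $a_r$ and $b_r$ commute with $s$. For a word $w$ in these letters put $v_w=wvw^{-1}$. Then $sv_ws^{-1}=v_w^t$, and $s^3$ inverts $v_w$. Let $(a,b)=(a_r,b_r)$ and $c\in\{a,b\}$. The second relation of~(\ref{rel1}) and the first of~(\ref{rel2}) become
\begin{align}
v_{c^2}^{\,t}&=v_c^{-1}\,v\,v_c^{\,t},\label{e1}\\
[a,b]s^{-2}&=(v_a^{-1}v)(v_b^{\,t}\,v_{ba}^{\,t^2}).\label{e2}
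\end{align}
Conjugating~(\ref{e1}) by $s^3$ and inverting gives $v_{c^2}^{\,t}=v_c^{\,t}\,v\,v_c^{-1}$. So $v$ commutes with $v_c^{\,t+1}$, and hence with $v_c$. In particular $v_b$ commutes with $v_{ba}$.

Write the right-hand side of~(\ref{e2}) as $yz$, following the brackets. Both $y$ and $z$ have order dividing $p$ and are inverted by $s^3$, while $yz$ commutes with $s$. So $yz=y^{-1}z^{-1}$, whence $y^2=z^{-2}$ and $yz=1$. Therefore
\begin{equation}\label{e3}
[a,b]=s^2,\qquad v_a=v\,v_b^{\,t}\,v_{ba}^{\,t^2}.
\end{equation}

Suppose that $g\geq 2$, and let $c\in\{a_1,b_1\}$. The image of $\si_1^{-1}c\si_1$ is $yc$, where now $y=s^{-1}(v^{-1}v_c)s$. By~(\ref{rel2}), $a_2$ and $b_2$ commute with $yc$. They also commute with its conjugate $y^{-1}c$ under $s^3$, so with $y^2$, and so with $y$. Thus $s^2=[a_2,b_2]$ commutes with $y$. As $s^2ys^{-2}=y^{t^2}$, this forces $y=1$. Hence $a_1$ and $b_1$ commute with $v$, so $s^2$ does too, and $v=1$ in $U$. So $\rho$ does not extend.

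Suppose that $g=1$. By~(\ref{e3}), $v_b$ commutes with $v_a$. So $W=\langle v,v_a,v_b\rangle$ is an elementary Abelian $p$-group of rank at most three. By~(\ref{e1}) and~(\ref{e3}), it contains $v_{a^2}$, $v_{b^2}$, $v_{ba}$ and $v_{ab}=v_{ba}^{\,t^2}$. Hence $W$ is the normal closure of $v$ in $U$, and $U=W\rtimes\Heis$, with $s$ playing the r\^ole of $u$.

To see that $W$ is non-trivial, put $\omega=t^2$, so that $\omega$ has order three and $t=-\omega^2$. Let $\Heis$ act on $(\Z/p\Z)^3$, with basis $e_0,e_1,e_2$, by $ue_j=te_j$, $ae_j=\omega^je_j$ and $be_j=e_{j+1}$. In additive notation, (\ref{e1}) and~(\ref{e2}) read
\[
(c-1)(1-\omega^2c)v=0\quad(c=a,b),\qquad(1-a-\omega^2b+ab)v=0.
\]
The vector $v=e_0-\omega e_1$ satisfies these equations. So $\si_1\mapsto vu$, $\si_2\mapsto u$, $a\mapsto a$, $b\mapsto b$ defines a homomorphism $U\to(\Z/p\Z)^3\rtimes\Heis$, which is injective on $Q$. Taking determinants in $ab=\omega ba$ shows that every submodule of $W$ has dimension divisible by three. So $W$ is irreducible of dimension three, and this homomorphism is an isomorphism.

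Finally, let $L$ be a non-trivial normal subgroup of $U$. If $L\cap W\neq 1$, then $L$ contains $v$. Otherwise $L$ maps onto a non-trivial normal subgroup of $\Heis$, which meets the centre $\langle u\rangle$. So $L$ contains an element $ws^e$ with $w\in W$ and $e\neq 0$. Since $s^6$ is central, $(ws^e)^{6p}=s^{6pe}$. In both cases $L\cap Q\neq 1$, so $\rho$ is rigid.
\end{proof}

\end{document}
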